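# A short proof of the existence of breathers for Maxwell's equations with retarded Kerr laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohrem proved that Maxwell's equations in a slab with a retarded cubic polarization have travelling breathers when the temporal frequencies lie in spectral gaps of a Sturm–Liouville operator. We give a short, self-contained proof. An energy inequality for an ordinary differential equation replaces the spectral analysis, one maximization problem treats all geometries, and a recursion for Fourier tails gives smoothness. The proof also removes three of the original hypotheses.

## 1. The theorem

### Setting

In units with $\epsilon_0\mu_0=1$, consider
$$
\begin{gathered}
\nabla\cdot\mathbf D=\nabla\cdot\mathbf B=0,\qquad \nabla\times\mathbf E=-\mathbf B_t,\qquad \nabla\times\mathbf H=\mathbf D_t,\\
\mathbf B=\mu_0\mathbf H,\qquad \mathbf D=\epsilon_0\big(\mathbf E+g_0\mathbf E+g_1*\mathbf E+\mathbf P_{\rm nl}\big),
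\end{gathered}\tag{1}
$$
with one of the two laws
$$
\text{(P1)}\quad \mathbf P_{\rm nl}=h\,\nu*(|\mathbf E|^2\mathbf E),\qquad\qquad
\text{(P2)}\quad \mathbf P_{\rm nl}=h\,|\nu*\mathbf E|^2(\nu*\mathbf E).
$$
Here $*$ is convolution in time. The coefficients are real: $g_0(x)$ and $h(x)$ are bounded, $g_1(x,\tau)$ lies in $L^\infty_x(\mathbb R;L^1_\tau(\mathbb R))$, and $\nu(\tau)$ lies in $L^1(\mathbb R)$. The kernels $g_1$ and $\nu$ are taken to be zero for $\tau<0$.

Fix $T,c>0$. As in [O], a *breather with period $T$ and speed $c$* is an almost everywhere solution of (1) such that each of the four fields $\mathbf F$ satisfies
$$
\mathbf F(x,y,z,t+T)=\mathbf F(x,y,z,t)=\mathbf F(x,y,z+c\tau,t+\tau)\qquad(\tau\in\mathbb R),
$$
and $\partial_t^n\partial_x^j\mathbf F\in (L^2\cap L^\infty)(\mathbb R\times U)$ for every bounded box $U$ in the variables $(y,z,t)$. This is required for all $n\ge0$, with $j\le2$ for $\mathbf E$, $j\le1$ for $\mathbf B$ and $\mathbf H$, and $j=0$ for $\mathbf D$.

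Put
$$
\omega=\frac{2\pi}T,\qquad V=1-c^{-2}+g_0,\qquad L=-V^{-1}\partial_x^2\colon H^2(\mathbb R)\to L^2(\mathbb R),
$$
$$
N_k=\int\nu(\tau)e^{-ik\omega\tau}d\tau,\qquad G_k(x)=\int g_1(x,\tau)e^{-ik\omega\tau}d\tau,\qquad
\mathfrak R=\{k\in\mathbb Z_{\rm odd}:N_k\ne0\}.
$$
Thus $N_k$ and $G_k$ are the Fourier coefficients of the $T$-periodizations of the kernels. A set $\Lambda\subset\mathbb Z_{\rm odd}$ satisfies the *gap condition with exponent $\gamma\le1$* if there are constants $0<d<\delta$ such that
$$
\operatorname{dist}(\omega^2k^2,\sigma(L))\ge\delta|k|^\gamma,\qquad \omega^2k^2|G_k|\le d|k|^\gamma V\qquad(k\in\Lambda).\tag{2}
$$

**Theorem.** *Assume the following.*

**(H1)** *$h>0$ almost everywhere, $\operatorname{ess\,inf}V>0$, and the variation of $V$ on unit intervals is uniformly bounded.*

**(H2)** *$N_k$ and $G_k$ are real for odd $k$. The set $\mathfrak R$ is nonempty, satisfies the gap condition with an exponent $\gamma\le1$, and*
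$$\sum_{k\in\mathfrak R}|k|^{4-2\gamma}N_k^2<\infty.\tag{3}$$

**(H3)** *For the law* (P2), *the set $\mathbb Z_{\rm odd}\setminus\mathfrak R$ satisfies the gap condition with some exponent $\tilde\gamma\le1$.*

**(H4)** *One of the following holds:*

- (a) *$h(x)\to0$ as $|x|\to\infty$;*
- (b) *$h=h^{\rm per}+h^{\rm loc}$, where $0\le h^{\rm loc}(x)\to0$ as $|x|\to\infty$, and $h^{\rm per},g_0,g_1$ have a common period $X$ in $x$.*

*Then (1) has a nonzero breather with period $T$ and speed $c$. If $\mathfrak R$ is infinite, there are infinitely many, no two of which are translates of each other.*

### The previously known result

Ohrem [O, Theorem 1.5] proved the same conclusion. He assumes that $h>0$, that $\operatorname{ess\,inf}V>0$, that $V$ is locally of bounded variation, that the periodized kernels are even, and that $\mathfrak R\neq\emptyset$. He imposes the same gap conditions and (H4). In addition, he requires:

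1. $|N_k|\le C|k|^{-\alpha}$ on $\mathfrak R$, and $\sum_{\lambda\in\sigma_p(L)}\lambda^{-\beta-\varepsilon}<\infty$ for all $\varepsilon>0$, where $\alpha>1$, $\frac12\le\beta<2$ and $\alpha+\gamma-2>\beta$;
2. in case (a), periodicity of $g_0$ on a half-line at each end of $\mathbb R$;
3. for (P2), a lower bound $|N_k|\ge C^{-1}|k|^{-s}$ on $\mathfrak R$ for some $s$.

These hypotheses imply ours. Evenness makes $N_k$ and $G_k$ real. Local bounded variation and periodicity at both ends give the uniform bound in (H1). Finally, $4-2\gamma-2\alpha<-2\beta\le-1$ gives (3). So the Theorem contains [O, Theorem 1.5] in full.

The proof in [O] is the only one I know. It rests on the matrix-valued spectral measure of a perturbed periodic operator and on estimates for that measure due to Henninger, Ohrem and Reichel [HOR]. Interpolation and sums over Floquet bands and eigenvalues then embed a form domain into $L^4$. Existence follows from the mountain pass theorem, with separate arguments for localized, periodic and perturbed periodic $h$, and a concentration lemma proved in an auxiliary space. Smoothness uses the fractional Leibniz rule.

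### What is new

None of this machinery is used below. There are three simplifications.

- The resolvent of each Fourier mode is bounded from $L^{4/3}$ to $L^4$ at the same rate as on $L^2$. This follows from Gronwall's inequality and duality (Section 2).
- A single maximizing sequence handles all cases of (H4). Its compactness is checked one Fourier mode at a time, in $H^1(\mathbb R)$ (Sections 3 and 4).
- Smoothness follows from the fact that cubing triples the degree of a trigonometric polynomial (Section 5).

As a result, the assumption on the point spectrum in item 1 is unnecessary, as are items 2 and 3. Apart from basic functional analysis and the one-dimensional Sobolev embedding, we quote only the Hausdorff–Young inequality.

Several ideas are borrowed. The scalar reduction is from [OR, O], and obtaining multiplicity by shrinking the period is from [O]. The dual method for wave equations goes back to [BCN]. Building the dual operator from the resolvents of the individual modes follows Mandel and Scheider [MS], as does the test function in Lemma 3(iii). Their abstract theorem assumes resolvent bounds and compactness, and yields distributional solutions. Lemma 1 is the classical sidewise energy estimate; related bounds for the homogeneous equation appear in [HOR, Appendix B]. The use of translations comes from Lions [L], and the passage to the limit in Section 4 is as in [EW].

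**Notation.** Let $\mathbb T=\mathbb R/T\mathbb Z$, with total measure one, and let $\Omega=\mathbb R\times\mathbb T$. We write $f_k(x)=\int_{\mathbb T}f(x,t)e^{-ik\omega t}dt$ and $\langle f,g\rangle=\int_\Omega fg$. Constants $C$ never depend on $k$. By (H2), $N_{-k}=N_k$ and $G_{-k}=G_k$ for odd $k$.

## 2. The resolvent estimate

**Lemma 1.** *For all $\kappa>0$, all real $\varphi\in H^2(\mathbb R)$ and all unit intervals $I$,*
$$
\|\varphi\|_{L^\infty(I)}\le C\Big(\|\varphi\|_2+\kappa^{-1}\|\varphi'\|_2+\kappa^{-1}\|\varphi''+\kappa^2V\varphi\|_{L^1(I)}\Big),
$$
*where $C$ depends only on $V$.*

*Proof.* Suppose first that $V$ is smooth. Put $F=\varphi''+\kappa^2V\varphi$ and $\mathcal E=(\varphi'^2+\kappa^2V\varphi^2)^{1/2}$. Then $\mathcal E$ is locally absolutely continuous and $(\mathcal E^2)'=2F\varphi'+\kappa^2V'\varphi^2$. Hence $|\mathcal E'|\le|F|+\frac{|V'|}{2V}\mathcal E$ almost everywhere. Gronwall's inequality gives
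$$
\kappa\sqrt{V(x)}\,|\varphi(x)|\le\mathcal E(x)\le\exp\Big(\int_I\frac{|V'|}{2V}\Big)\big(\mathcal E(\xi)+\|F\|_{L^1(I)}\big)\qquad(x,\xi\in I).
$$
Integrating over $\xi\in I$ proves the claim. The constant depends only on the upper and lower bounds of $V$ and on the variation bound in (H1).

For general $V$, apply this to its mollifications. They obey the same three bounds and converge to $V$ in $L^1(I)$. Since $\varphi$ is fixed and bounded, the inequality passes to the limit. ∎

For odd $k$, define
$$
A_k=-\partial_x^2-\omega^2k^2(V+G_k),\qquad
\|\varphi\|_{(k)}=\|\varphi\|_2+\|\varphi\|_\infty+|k|^{-1}\|\varphi'\|_2 .
$$
Note that $\|\varphi\|_4\le\|\varphi\|_2^{1/2}\|\varphi\|_\infty^{1/2}\le\|\varphi\|_{(k)}$.

**Lemma 2.** *Let $\Lambda$ satisfy the gap condition with exponent $\gamma\le1$. For $k\in\Lambda$, the operator $A_k\colon H^2(\mathbb R)\to L^2(\mathbb R)$ has an inverse $R_k$, and*
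$$
\|R_kf\|_{(k)}\le C|k|^{-\gamma}\|f\|_p\qquad\big(p\in\{2,\tfrac43\},\ f\in L^2\cap L^p\big).\tag{4}
$$
*In particular, $R_k$ extends to a bounded map $L^{4/3}(\mathbb R)\to H^1(\mathbb R)$ satisfying (4).*

*Proof.* The operator $L$ is self-adjoint on $L^2(V\,dx)$. By (2), $L-\omega^2k^2$ has an inverse of norm at most $(\delta|k|^\gamma)^{-1}$, and it differs from $V^{-1}A_k$ by an operator of norm at most $d|k|^\gamma$. Since $d<\delta$, the Neumann series shows that $R_k$ exists and
$$\|R_kf\|_2\le C|k|^{-\gamma}\|f\|_2.\tag{5}$$

As $A_k$ has real coefficients, we may take $f$ real. Let $\varphi=R_kf$. Testing $A_k\varphi=f$ with $\varphi$ gives
$$
\|\varphi'\|_2^2\le Ck^2\|\varphi\|_2^2+\|f\|_p\|\varphi\|_{(k)}.
$$
Since $\gamma\le1$, we have $\omega^2k^2|G_k|\le C|k|$. So on every unit interval $I$,
$$
\|\varphi''+\omega^2k^2V\varphi\|_{L^1(I)}\le\|f\|_p+C|k|\,\|\varphi\|_2 .
$$
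These two bounds and Lemma 1, with $\kappa=\omega|k|$, yield
$$
\|\varphi\|_{(k)}\le C\Big(\|\varphi\|_2+|k|^{-1}\|f\|_p+|k|^{-1}\|f\|_p^{1/2}\|\varphi\|_{(k)}^{1/2}\Big).
$$
Absorb the last term by Young's inequality and use $|k|^{-1}\le|k|^{-\gamma}$. This gives
$$
\|R_kf\|_{(k)}\le C\big(\|R_kf\|_2+|k|^{-\gamma}\|f\|_p\big).\tag{6}
$$

For $p=2$, (5) and (6) prove (4). In particular, $\|R_k\|_{L^2\to L^4}\le C|k|^{-\gamma}$. Since $R_k$ is symmetric with respect to $dx$, duality gives $\|R_kf\|_2\le C|k|^{-\gamma}\|f\|_{4/3}$. Inserting this into (6) proves (4) for $p=\frac43$. ∎

## 3. The solution operator

For $f\in L^{4/3}(\Omega)$, define
$$
Kf=\sum_{k\in\mathfrak R}K_kf,\qquad K_kf=\omega^2k^2N_k\,(R_kf_k)(x)\,e^{ik\omega t}.
$$
For both material laws, the breather will come from a solution of
$$u=K(hu^3).\tag{7}$$

The Hausdorff–Young inequalities on $\mathbb T$ state that $\|\phi\|_{L^4}\le\|(\phi_k)\|_{\ell^{4/3}}$ and $\|(\phi_k)\|_{\ell^4}\le\|\phi\|_{L^{4/3}}$. Applying them for each $x$ and using Minkowski's inequality gives
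$$
\|u\|_{L^4(\Omega)}\le\Big(\sum_k\|u_k\|_4^{4/3}\Big)^{3/4},\qquad
\Big(\sum_k\|f_k\|_{4/3}^4\Big)^{1/4}\le\|f\|_{L^{4/3}(\Omega)}.
$$
By (4) and Hölder's inequality with $\frac34=\frac12+\frac14$, every finite set $\Lambda\subset\mathfrak R$ therefore satisfies
$$
\Big\|\sum_{k\in\Lambda}K_k\Big\|_{L^{4/3}\to L^4}\le C\Big(\sum_{k\in\Lambda}|k|^{4-2\gamma}N_k^2\Big)^{1/2}.
$$
So by (3), **the series for $K\colon L^{4/3}(\Omega)\to L^4(\Omega)$ converges in operator norm.**

The operators $N_kR_k=N_{-k}R_{-k}$ are real and symmetric. Hence $K$ maps real functions to real functions, and $\langle Kf,g\rangle=\langle Kg,f\rangle$. In case (b), each $R_k$, and hence $K$, commutes with translations by $X\mathbb Z$. Put $Q(f)=\langle Kf,f\rangle$.

**Lemma 3.**

(i) *If $f^n\rightharpoonup0$ in $L^{4/3}$ and $\chi\in L^\infty(\mathbb R)$ tends to zero at infinity, then $\chi(x)Kf^n\to0$ in $L^4$.*

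(ii) *In case* (b), *if $f^n(\cdot+x_n,\cdot)\rightharpoonup0$ in $L^{4/3}$ for every sequence $x_n\in X\mathbb Z$, then $Kf^n\to0$ in $L^4$.*

(iii) *There is a real $f\in L^{4/3}$ with $Q(f)>0$.*

*Proof.* In (i) and (ii), the sequence $(f^n)$ is bounded. By norm convergence of the series, it suffices to treat a single mode $\varphi_n=R_kf^n_k$. By Lemma 2, $\varphi_n\rightharpoonup0$ in $H^1(\mathbb R)$. So $\varphi_n$ is bounded in $L^2\cap L^\infty$ and tends to zero locally uniformly. This proves (i).

For (ii), choose $x_n\in X\mathbb Z$ so that $|\varphi_n|$ attains its maximum in $[x_n,x_n+X]$. By hypothesis, the preceding argument also applies to $\varphi_n(\cdot+x_n)$, which therefore tends to zero uniformly on $[0,X]$. Thus $\|\varphi_n\|_4^2\le\|\varphi_n\|_2\|\varphi_n\|_\infty\to0$.

For (iii), fix $k\in\mathfrak R$ and a real $\psi\in C_c^\infty(\mathbb R)$ with $\|\psi\|_2=1$. Let $\psi_\lambda(x)=\lambda^{1/2}\psi(\lambda x)$. Since $\|L\psi_\lambda\|_2\to0$ as $\lambda\to0$, we have $0\in\sigma(L)$. So (2) gives $\omega^2k^2\ge\delta|k|^\gamma$, and then $V+G_k\ge(1-d/\delta)V$. Consequently,
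$$
\int\psi_\lambda A_k\psi_\lambda\,dx=\lambda^2\|\psi'\|_2^2-\omega^2k^2\int(V+G_k)\psi_\lambda^2\,dx
$$
is negative for small $\lambda$ and positive for large $\lambda$. Choose $\lambda$ so that it has the sign of $N_k$. Then $f=(A_k\psi_\lambda)\cos k\omega t$ satisfies
$$Q(f)=\tfrac12\omega^2k^2N_k\int\psi_\lambda A_k\psi_\lambda\,dx>0.\qquad∎$$

## 4. Existence

**Proposition 4.** *Equation (7) has a nonzero real solution $u\in L^4(\Omega)$.*

*Proof.* All functions in this proof are real. Put $a=h^{1/4}$ and
$$
M=\sup\{Q(av):\|v\|_{4/3}\le1\}.
$$
Since $a>0$ almost everywhere, $aL^{4/3}$ is dense in $L^{4/3}$. So $0<M<\infty$ by Lemma 3(iii). Let $(v_n)$ be a maximizing sequence.

*Step 1: we may assume that $v_n\rightharpoonup v\ne0$.* By weak compactness, it suffices to find a maximizing sequence that does not tend weakly to zero. Suppose that $v_n\rightharpoonup0$.

Put $b=0$ in case (a) and $b=(h^{\rm per})^{1/4}$ in case (b). The root is defined because $h^{\rm per}(x)=\lim_{j\to\infty}h(x+jX)\ge0$. In both cases, $0\le b\le a$ and $a-b\to0$ at infinity. By symmetry of $K$ and Lemma 3(i),
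$$
Q(av_n)-Q(bv_n)=\big\langle(a-b)K\big((a+b)v_n\big),v_n\big\rangle\to0 .
$$
Thus $Q(bv_n)\to M>0$, which is impossible in case (a).

In case (b), Lemma 3(ii) gives translates $\tilde v_n=v_n(\cdot+x_n,\cdot)$, with $x_n\in X\mathbb Z$, such that $b\tilde v_n$ does not tend weakly to zero. Then $v_n^*=(b/a)\tilde v_n$ does not tend weakly to zero either. It is a maximizing sequence, since
$$\|v_n^*\|_{4/3}\le1,\qquad Q(av_n^*)=Q(b\tilde v_n)=Q(bv_n)\to M.$$

*Step 2: $aK(av_n)-Mv_n^{1/3}\to0$ in $L^4$.* The real cube root is $\frac13$-Hölder continuous, so
$$|s+r|^{4/3}\le|s|^{4/3}+\tfrac43s^{1/3}r+C|r|^{4/3}\qquad(s,r\in\mathbb R).$$
For $\|\zeta\|_{4/3}\le1$ and $0<\varepsilon\le1$, it follows that
$$
\|v_n+\varepsilon\zeta\|_{4/3}^2\le\Big(1+\tfrac43\varepsilon\langle v_n^{1/3},\zeta\rangle+C\varepsilon^{4/3}\Big)^{3/2}
\le1+2\varepsilon\langle v_n^{1/3},\zeta\rangle+C'\varepsilon^{4/3}.
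$$
Insert this into $Q(a(v_n+\varepsilon\zeta))\le M\|v_n+\varepsilon\zeta\|_{4/3}^2$, expand the left side, and take the supremum over $\zeta$. We obtain
$$
2\varepsilon\,\|aK(av_n)-Mv_n^{1/3}\|_4\le M-Q(av_n)+C\varepsilon^{4/3}.
$$
Divide by $\varepsilon$, let $n\to\infty$, and then let $\varepsilon\to0$.

*Step 3: the limit.* By Lemma 3(i), $K(av_n)\to K(av)$ in $L^4_{\rm loc}$. Step 2 then gives $v_n\to(M^{-1}aK(av))^3$ in $L^{4/3}_{\rm loc}$. This limit must equal the weak limit $v$, so $aK(av)=Mv^{1/3}$.

Set $u=M^{-3/2}K(av)$. Then $au=M^{-1/2}v^{1/3}\ne0$ and $hu^3=M^{-3/2}av$. Hence $K(hu^3)=u$. ∎

## 5. Smoothness in time

Let $\mathscr S$ be the space of real functions $\phi$ on $\Omega$ that have only odd Fourier modes and satisfy
$$\|\phi_k\|_2+\|\phi_k\|_\infty=O(|k|^{-n})\quad\text{for every }n.$$
Equivalently, $t\mapsto\phi(\cdot,t)$ is a smooth, $T/2$-antiperiodic map into the Banach algebra $L^2(\mathbb R)\cap L^\infty(\mathbb R)$. Thus $\mathscr S$ is preserved by cubing and by multiplication with bounded real functions of $x$. It is also preserved by $\partial_t^{\pm1}$, $\nu*$ and $g_1*$, which multiply the $k$th mode by $(ik\omega)^{\pm1}$, $N_k$ and $G_k$, respectively.

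**Lemma 5.** *Every real solution $u\in L^4(\Omega)$ of (7) lies in $\mathscr S$.*

*Proof.* Put $f=hu^3$ and $K_{>m}=\sum_{k\in\mathfrak R,\,|k|>m}K_k$. The Fourier partial sums $u_{\le m}=u-K_{>m}f$ are bounded in $L^4$. So by Hölder's inequality,
$$
\rho(m):=\|f-h\,u_{\le m}^3\|_{4/3}\le C\|u-u_{\le m}\|_4=C\|K_{>m}f\|_4,
$$
with $C$ independent of $m$. The function $h\,u_{\le m}^3$ has no modes with $|k|>3m$. In particular, $K_{>3m}f=K_{>3m}(f-h\,u_{\le m}^3)$. Therefore
$$
\rho(3m)\le C\|K_{>3m}\|\,\rho(m),\qquad\text{and}\qquad\|f_k\|_{4/3}\le\rho(m)\quad\text{for }|k|>3m.
$$
Given $n$, the factor $C\|K_{>3m}\|$ is at most $3^{-n}$ for all large $m$. Hence $\rho(3^j)=O(3^{-jn})$. Choosing $j$ with $3^{j+1}<|k|\le3^{j+2}$ gives $\|f_k\|_{4/3}=O(|k|^{-n})$.

Now $u_k=\omega^2k^2N_kR_kf_k$ for $k\in\mathfrak R$, and $u_k=0$ otherwise. So (4) with $p=\frac43$ gives $u\in\mathscr S$. ∎

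## 6. Proof of the Theorem

**The profile.** Let $u$ be given by Proposition 4. By Lemma 5, both $u$ and $f=hu^3$ lie in $\mathscr S$. Put
$$
q=\nu*f,\ \ \Lambda=\mathfrak R\quad\text{for (P1)},\qquad\qquad q=f,\ \ \Lambda=\mathbb Z_{\rm odd}\quad\text{for (P2)}.
$$
In both cases, $q\in\mathscr S$ and $q_k=0$ for $k\notin\Lambda$. Define $w_k=\omega^2k^2R_kq_k\in H^2(\mathbb R)$ for $k\in\Lambda$, and $w_k=0$ otherwise. Apply Lemma 2 with $p=2$ to $\mathfrak R$ and, for (P2), also to $\mathbb Z_{\rm odd}\setminus\mathfrak R$. It shows that $w=\sum_kw_ke^{ik\omega t}$ is well defined and lies in $\mathscr S$.

Comparing Fourier modes with (7) gives $w=u$ for (P1) and $\nu*w=u$ for (P2). Hence $w\ne0$, and
$$q=h\,\nu*w^3\quad\text{for (P1)},\qquad\qquad q=h\,(\nu*w)^3\quad\text{for (P2)}.\tag{8}$$
The equations $A_kw_k=\omega^2k^2q_k$ say that
$$
w_{xx}=\partial_t^2\,(Vw+g_1*w+q).\tag{9}
$$
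So $w_{xx}\in\mathscr S$. Also $w_x\in\mathscr S$, because $\|w_k'\|_2+\|w_k'\|_\infty\le C(\|w_k\|_2+\|w_k''\|_2)$.

**The fields.** With all right sides evaluated at $(x,t-z/c)$, set
$$
\begin{gathered}
\mathbf E=(0,w,0),\qquad \mathbf B=\mu_0\mathbf H=-\big(c^{-1}w,\,0,\,\partial_t^{-1}w_x\big),\\
\mathbf D=\epsilon_0\big(0,\,(1+g_0)w+g_1*w+q,\,0\big).
\end{gathered}
$$
These fields have period $T$ and speed $c$. They have the required regularity because $w,w_x,w_{xx},q\in\mathscr S$. The material laws hold by (8).

Since $\partial_y=0$ and $\partial_z=-c^{-1}\partial_t$ on these fields, $\nabla\cdot\mathbf D=\nabla\cdot\mathbf B=0$, and
$$
\nabla\times\mathbf E=(c^{-1}w_t,0,w_x)=-\mathbf B_t,\qquad
\nabla\times\mathbf H=\epsilon_0\big(0,\,c^{-2}w_t+\partial_t^{-1}w_{xx},\,0\big)=\mathbf D_t .
$$
The last equality follows from (9) and $V+c^{-2}=1+g_0$. So we have a nonzero breather.

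**Multiplicity.** Let $m\in\mathfrak R$ be positive, and replace $T$ by $T/m$. Then $N_k$ and $G_k$ become $N_{mk}$ and $G_{mk}$. The set $\mathfrak R$ becomes $\{k\in\mathbb Z_{\rm odd}:mk\in\mathfrak R\}$, which contains $1$. As $m$ is odd, the gap conditions persist, with their constants multiplied by $m^\gamma$ or $m^{\tilde\gamma}$. The new series (3) is a constant multiple of a subseries of the old one. So (H1)–(H4) hold for the period $T/m$.

We obtain a nonzero breather with period $T/m$, and hence also with period $T$. Its profile is continuous and has time average zero, so it has a minimal period in $(0,T/m]$. If $\mathfrak R$ is infinite, $m$ can be arbitrarily large, so infinitely many minimal periods occur. Breathers with different minimal periods are not translates of each other. ∎

**Remark.** The solution constructed in [O] is a ground state, that is, it minimizes $\int hu^4$ among nonzero solutions. The solution of Proposition 4 has this property too. It satisfies $\int hu^4=M^{-2}\|v\|_{4/3}^{4/3}\le M^{-2}$. For any nonzero real solution $\tilde u\in L^4$ of (7), the number $J=\int h\tilde u^4$ satisfies $J=Q\big(a(a\tilde u)^3\big)\le MJ^{3/2}$, so $J\ge M^{-2}$.
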